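\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{\Large\bf A short proof of the dimension-free estimate\\
for the full discrete Euclidean ball maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

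\begin{document}

\maketitle

\noindent\textbf{Abstract}.
We give a short, self-contained proof that the maximal function over all
Euclidean balls in $\Z^d$ is bounded on $\ell^p(\Z^d)$, $1<p\leq\infty$,
uniformly in $d$. The bound obtained is $C(p/(p-1))^2$. We show that every ball
average of a nonnegative function is dominated pointwise by a maximal function
of discrete Gaussians with complex parameter. That maximal function is
controlled by Jacobi's triple product, Doob's inequality and complex
interpolation. All radii and dimensions are treated at once, with no minor arcs
and no asymptotic expansions.

\section{Introduction}\label{sint}

Stein's dimension-free maximal theorem for Euclidean balls has recently been
extended from $\R^d$ to $\Z^d$. The known proofs determine the Fourier
multiplier of each lattice ball to very high accuracy. For a positive operator,
however, an upper bound on the kernel is enough. We show that a suitable upper
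bound removes the arithmetic from the problem and leaves an argument of a few
pages.

\subsection{Main results}\label{smain}

For $d\in\N$ and $t\geq0$, write $tB:=\{y\in\Z^d:\abs y\leq t\}$ and
\[
 M_tf(x):=\frac1{\#(tB)}\sum_{y\in tB}f(x-y),\qquad x\in\Z^d.
\]
Let $p':=p/(p-1)$, with $\infty':=1$.

\begin{theorem}\label{mthm}
There is an absolute constant $C$ such that, for all $d\in\N$,
$1<p\leq\infty$ and $f\in\ell^p(\Z^d)$,
\begin{equation}\label{emain}
 \Bigl\lVert\sup_{t\geq0}\abs{M_tf}\Bigr\rVert_{\ell^p(\Z^d)}
 \leq C\,(p')^2\,\norm f_{\ell^p(\Z^d)}.
\end{equation}
\end{theorem}

\begin{remark}
With an unspecified constant $C_p$ in place of $C(p')^2$, Theorem~\ref{mthm} is
due to Hormozi, Niksi\'nski and Wr\'obel~\cite[Theorem 1]{HNW26}. It was proved
concurrently by Jin and Su~\cite[Theorem 1.1]{JS26} and by
Mao~\cite[Theorem 1.1]{Mao26}. Our contribution is the proof and the explicit
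dependence on $p$. We do not recover the multiplier asymptotics of these papers
or the spherical theorem \cite[Theorem 2]{HNW26}.
\end{remark}

The continuous theorem is due to Stein~\cite{Ste82}, with details in Stein and
Str\"omberg~\cite{SS83}. Stein raised the lattice question for $p=2$ in the
1990s. Bourgain, Mirek, Stein and Wr\'obel showed that the analogous statement
fails for certain ellipsoids~\cite{BMS19}. For balls, they treated dyadic radii
when $p\geq2$~\cite{BMS20}, and all radii $t\geq Cd$ when $p>1$~\cite{BMS21}.
Niksi\'nski and Wr\'obel~\cite{NW26} treated $t\leq d^{1/2-\varepsilon}$ when
$p\geq2$. Mirek, Szarek and Wr\'obel~\cite{MSW25} proved the dimension-free
maximal inequality for normalized discrete Gaussians, on which the three proofs
of the full result rest.

\subsection{Methods and outline}\label{smeth}

The papers \cite{HNW26,JS26,Mao26} share one plan. The multiplier of
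$M_{\sqrt n}$ is written as a Cauchy integral of theta functions. The minor arcs
are estimated, and the major arcs at $0$ and $\pi$ are expanded to an order
depending on $p$. The main terms are handled by \cite{MSW25}, and the errors are
summed over $n$. This works for $n$ up to a power of $d$, and \cite{BMS21}
supplies the remaining radii.

From these works we keep the comparison with Gaussians
$\gamma_z(y)=z^{\abs y^2}/h(z)^d$, where $h(z)=\sum_kz^{k^2}$ and $\abs z$ is a
saddle parameter. The rest is replaced by three steps.

First, we majorize the indicator of the ball by a function of $\abs y^2$ built
from the Fej\'er kernel. The majorant is a superposition of the $\gamma_z$ over
one short arc around the positive axis, so the rest of the circle never appears.
Together with an elementary lower bound for $\#(\sqrt nB)$, this gives
\begin{equation}\label{eintro}
 \sup_{t\geq0}M_tf\leq\frac C\delta\,G_*^\delta f,\qquad f\geq0.
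\end{equation}
Here $G_*^\delta f$ is the supremum of $\abs{\gamma_z*f}$ over a thin lens with
vertices $0$ and $1$ and half-angle $\delta$. Band-limited majorants are a
standard device in Tauberian theory and in Esseen's concentration
inequality~\cite{Ess66}. It is essential that $z$ be complex: in $\R^d$,
domination by real Gaussians costs a factor $\sqrt d$; see \cite{SS26}.

Second, for real $z$ the triple product exhibits $\gamma_z$ as the law of a
random walk whose set of steps grows with $z$. Probabilistic readings of this
identity are classical; see Kemp~\cite{Kem97}. Rota's martingale
argument~\cite{Rot62} then reproves the maximal inequality of \cite{MSW25} in a
few lines, with constant $p'$.

Third, we pass from the real segment to the lens by a square function on
$\ell^2$ and complex interpolation. This follows the treatment of semigroups by
Stein~\cite{Ste70} and Cowling~\cite{Cow83}. The multiplier bound needed here is
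a version of the theta quotient estimates in \cite{HNW26} and
\cite[Lemma 2.2]{Mao26}. As in \cite{HNW26}, we derive it from the triple
product.

Apart from basic analysis, the only results used without proof are Jacobi's
triple product, Doob's inequality and Stein's interpolation theorem.
Section~\ref{spre} contains the estimates for Gaussians, and Section~\ref{sprf}
proves \eqref{eintro} and Theorem~\ref{mthm}.

\subsection{Notation}\label{snot}

We write $X\lesssim Y$, or $Y\gtrsim X$, when $X\leq CY$ with an absolute
constant $C$. In particular, $C$ does not depend on $d$ or $p$. We abbreviate
$\norm f_p:=\norm f_{\ell^p(\Z^d)}$ and set
$\widehat f(\xi):=\sum_xf(x)\e^{-2\pi ix\cdot\xi}$ for $\xi\in\T^d$. Until
Subsection~\ref{scom}, the function $f$ is finitely supported. Sums and products
over odd $j$ run over $j=1,3,5,\ldots$.

For $0<\rho<1$ we always put $\tau:=1/(1-\rho)$. The inequalities
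$1-\rho\leq-\log\rho\leq(1-\rho)/\rho$ give
\begin{equation}\label{erho}
 \rho\leq\e^{-1/\tau},\qquad \rho^{\tau-1}\geq\e^{-1}.
\end{equation}
We also note that
\begin{equation}\label{egeo}
 \frac{\rho\tau}2\leq\sum_{j\text{ odd}}\rho^j\leq\rho\tau,\qquad
 \sum_{j\geq1}j\rho^j=\rho\tau^2.
\end{equation}

\section{Preliminary Lemmas}\label{spre}

Jacobi's triple product \cite[(20.5.9)]{RW10} states that, for $\abs z<1$ and
$u\in\R$,
\[
 \sum_{k\in\Z}z^{k^2}\e^{2\pi iku}
 =\prod_{j\text{ odd}}(1-z^{j+1})(1+z^j\e^{2\pi iu})(1+z^j\e^{-2\pi iu}).
\]
In particular, $h(z):=\sum_{k\in\Z}z^{k^2}$ has no zeros in the unit disk. Define
\[
 \gamma_z(y):=\frac{z^{\abs y^2}}{h(z)^d}\quad(y\in\Z^d),\qquad
 G_zf:=\gamma_z*f.
\]
For each $x$, the function $z\mapsto G_zf(x)$ is holomorphic in the disk, and
$G_0f=f$. Since $(1+q\e^{2\pi iu})(1+q\e^{-2\pi iu})=(1+q)^2-4q\sin^2\pi u$, we
have
\begin{equation}\label{eprod}
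 \widehat{\gamma_z}(\xi)=\prod_{k=1}^d\prod_{j\text{ odd}}
 \bigl(1-a(z^j)\sin^2\pi\xi_k\bigr),\qquad a(q):=\frac{4q}{(1+q)^2}.
\end{equation}
On $[0,1)$ the function $a$ is increasing, and $q\leq a(q)\leq\min(1,4q)$.

For $z=\rho\in(0,1)$, formula \eqref{eprod} has a probabilistic meaning. For odd
$j$ and $1\leq k\leq d$, take independent random variables $U_{jk}$, uniform on
$[0,1]$, and $\varepsilon_{jk},\varepsilon'_{jk}$, uniform on $\{0,1\}$. With
$\mathbf e_k$ the coordinate vectors, set
\[
 W_\rho:=\sum_{j,k}\one_{\{U_{jk}\leq a(\rho^j)\}}\,\varepsilon_{jk}\mathbf e_k,
 \qquad
 W'_\rho:=\sum_{j,k}\one_{\{U_{jk}\leq a(\rho^j)\}}\,\varepsilon'_{jk}\mathbf e_k.
\]
These sums are almost surely finite, because $\sum_ja(\rho^j)<\infty$. The law
of $\one_{\{U_{jk}\leq a\}}(\varepsilon_{jk}-\varepsilon'_{jk})$ has Fourier
transform $1-a\sin^2\pi u$ and variance $a/2$. Hence
\begin{equation}\label{elaw}
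 W_\rho-W'_\rho\ \text{ has law }\ \gamma_\rho.
\end{equation}
Computing the variance of one coordinate and using \eqref{egeo}, we get
\begin{equation}\label{emean}
 m(\rho):=\frac1{h(\rho)}\sum_{k\in\Z}k^2\rho^{k^2}
 =\frac12\sum_{j\text{ odd}}a(\rho^j),\qquad
 \frac{\rho\tau}4\leq m(\rho)\leq2\rho\tau.
\end{equation}

We need one further fact about $h$. Its proof starts as in
\cite[Lemma 2.5]{Mao26}.

\begin{lemma}\label{larc}
There is an absolute constant $c>0$ such that
\[
 \abs{h(\rho\e^{i\theta/\tau})}\leq h(\rho)\,\e^{-c\rho\theta^2},
 \qquad 0<\rho<1,\quad\abs\theta\leq1.
\]
\end{lemma}

\begin{proof}
Expanding the squares gives
\[
 h(\rho)^2-\abs{h(\rho\e^{i\theta/\tau})}^2
 =\sum_{j,k\in\Z}\rho^{j^2+k^2}\Bigl(1-\cos\frac{(k^2-j^2)\theta}\tau\Bigr).
\]
All terms are nonnegative. Keep those with
$0\leq j<k\leq N:=\lfloor\sqrt\tau\rfloor$. For these, the argument of the
cosine lies in $[-1,1]$, and $\rho^{j^2+k^2}\geq\rho^{2\tau-1}\geq\e^{-2}\rho$
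by \eqref{erho}. The sum is therefore
\[
 \gtrsim\frac{\rho\theta^2}{\tau^2}\sum_{0\leq j<k\leq N}(k^2-j^2)^2
 \gtrsim\frac{\rho\theta^2N^6}{\tau^2}\gtrsim\rho\theta^2\tau.
\]
Also $h(\rho)\leq\sum_k\e^{-k^2/\tau}\leq1+\sqrt{\pi\tau}\leq3\sqrt\tau$.
Divide by $h(\rho)^2$ and use $1-s\leq\e^{-s}$.
\end{proof}

\subsection{Gaussians with real parameter}\label{sreal}

Doob's inequality states that
$\E\max_i\abs{\E[Y\mid\mathcal F_i]}^p\leq(p')^p\,\E\abs Y^p$ for $1<p<\infty$
and any finite monotone sequence of $\sigma$-algebras $\mathcal F_i$. It yields
the maximal inequality of \cite[Theorem 1.1]{MSW25} in the following form.

\begin{proposition}\label{preal}
For $1<p<\infty$,
\[
 \Bigl\lVert\sup_{0<\rho<1}\abs{G_\rho f}\Bigr\rVert_p\leq p'\norm f_p.
\]
\end{proposition}

\begin{proof}
By continuity in $\rho$ and monotone convergence, it suffices to consider
finitely many parameters $\rho_1<\dots<\rho_r$. Write $W_i:=W_{\rho_i}$,
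$U:=(U_{jk})$ and $g_i(x):=\E[f(x-W_i)\mid U]$. Given $U$, the vectors
$W_{\rho_i}$ and $W'_{\rho_i}$ are independent and have the same law. Thus
\eqref{elaw} gives $G_{\rho_i}f(x)=\E\,g_i(x+W_i)$. By Jensen's inequality and
the translation $x\mapsto x-W_r$,
\begin{equation}\label{ejen}
 \sum_x\max_i\abs{G_{\rho_i}f(x)}^p
 \leq\E\sum_x\max_i\abs{g_i(x+W_i)}^p
 =\sum_x\E\max_i\abs{g_i(x-W_r+W_i)}^p.
\end{equation}
Let $\mathcal F_i$ be generated by $U$ and the differences $W_r-W_l$ with
$i\leq l\leq r$. These $\sigma$-algebras decrease with $i$. Once $U$ is fixed,
these differences involve none of the $\varepsilon_{jk}$ that occur in $W_i$,
because $a$ is increasing. Hence they are independent of $W_i$ given $U$, and
\[
 \E[f(x-W_r)\mid\mathcal F_i]=g_i(x-W_r+W_i).
\]
By Doob's inequality, the right side of \eqref{ejen} is at most
$(p')^p\sum_x\E\abs{f(x-W_r)}^p=(p')^p\norm f_p^p$.
\end{proof}

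\subsection{Gaussians with complex parameter}\label{scplx}

Fix $\delta_0:=1/300$. For $0<\delta\leq\delta_0$, let
$\Sigma_\delta:=\{w\in\C:\abs{\Ima w}\leq\delta\}$ and
\[
 z(w):=\frac1{1+\e^{-w}},\qquad T_w:=G_{z(w)},\qquad
 G_*^\delta f:=\sup_{w\in\Sigma_\delta}\abs{T_wf}.
\]
Here $\abs{z(w)}<1$, since $\Rea\e^{-w}>0$, and $z(w)\in(0,1)$ for real $w$. The
set $z(\Sigma_\delta)$ is the lens of \eqref{eintro}. It contains the arcs that
we shall use:
\begin{equation}\label{earc}
 \rho\e^{i\theta/\tau}\in z(\Sigma_\delta),\qquad 0<\rho<1,\quad\abs\theta\leq\delta.
\end{equation}
Indeed, along $z=\rho\e^{i\theta/\tau}$ the inverse map $w=\log(z/(1-z))$ is
real at $\theta=0$, and its $\theta$-derivative $i/(\tau(1-z))$ has modulus at
most $1$.

\begin{lemma}\label{lmult}
Let $\sigma(\xi):=\sum_{k=1}^d\sin^2\pi\xi_k$. For $w\in\Sigma_{\delta_0}$ and
$\xi\in\T^d$, put $\lambda:=\abs{\e^w}\sigma(\xi)$. Then
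\[
 \abs{\widehat{\gamma_{z(w)}}(\xi)}\leq\e^{-\lambda/8},\qquad
 \abs{\widehat{\gamma_{z(w)}}(\xi)-1}\lesssim\lambda.
\]
\end{lemma}

\begin{proof}
Write $z=z(w)=\rho\e^{i\varphi}$ with $\abs\varphi\leq\pi$, and let
$s:=\e^{-w}$. Since $1/z=1+s$, we have $\rho\leq1/(1+\Rea s)$ and
\[
 \abs\varphi\leq\frac{\abs{\Ima s}}{1+\Rea s}
 \leq\frac{2\delta_0\Rea s}{1+\Rea s}\leq2\delta_0(1-\rho)=\frac1{150\tau}.
\]
Hence $1-\rho\leq\abs{1-z}\leq2(1-\rho)$. As $\e^w=z/(1-z)$, it follows that
$\abs{\e^w}\leq\rho\tau\leq2\abs{\e^w}$.

Because $1-a(q)=(1-q)^2/(1+q)^2$, we have
\[
 b_j:=1-\abs{1-a(z^j)}=\frac{4\Rea z^j}{\abs{1+z^j}^2}.
\]
If $j\abs\varphi\leq1$, then $\Rea z^j\geq\rho^j/2$, so $b_j\geq\rho^j/2$ and
$\abs{1+z^j}\geq1$. If $j\abs\varphi>1$, then $j>150\tau$, so $\rho^j\leq1/2$ by
\eqref{erho}. This gives $\abs{1+z^j}\geq1/2$ and $b_j\geq-16\rho^j$. In both
cases,
\[
 \abs{a(z^j)}\leq16\rho^j,\qquad b_j\geq\rho^j\bigl(\tfrac12-17j\abs\varphi\bigr).
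\]
Summing with the help of \eqref{egeo}, we obtain
\begin{equation}\label{esums}
 \sum_{j\text{ odd}}\abs{a(z^j)}\leq32\abs{\e^w},\qquad
 \sum_{j\text{ odd}}b_j\geq\Bigl(\frac14-\frac{17}{150}\Bigr)\rho\tau
 \geq\frac{\abs{\e^w}}8.
\end{equation}
For $0\leq u\leq1$, the triangle inequality gives
\[
 \abs{1-a(z^j)u}\leq(1-u)+u\abs{1-a(z^j)}=1-b_ju\leq\e^{-b_ju}.
\]
With \eqref{eprod} and \eqref{esums}, this proves the first estimate. The same
two formulas give $\abs{\widehat{\gamma_z}(\xi)-1}\leq\e^{32\lambda}-1$, which
proves the second estimate for $\lambda\leq1$. For $\lambda>1$ it follows from
the first.
\end{proof}

We use Stein's interpolation theorem~\cite{Ste56} in the following form. Let
$A_\zeta$, $0\leq\Rea\zeta\leq1$, be linear operators defined on finitely
supported functions. Suppose that, for all $f$ and $x$, the function
$\zeta\mapsto A_\zeta f(x)$ is bounded and continuous on the strip and
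holomorphic inside it. Suppose also that
$\norm{A_\zeta f}_{p_\nu}\leq N_\nu\norm f_{p_\nu}$ whenever
$\Rea\zeta=\nu\in\{0,1\}$, where $1\leq p_\nu\leq\infty$. Then
$\norm{A_\eta f}_p\leq N_0^{1-\eta}N_1^\eta\norm f_p$ for $0<\eta<1$ and
$1/p=(1-\eta)/p_0+\eta/p_1$.

\begin{proposition}\label{pcplx}
Let $1<p\leq2$ and $\delta:=\delta_0/(2p')$. Then
$\norm{G_*^\delta f}_p\lesssim p'\norm f_p$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{etwo}
 \norm{G_*^{\delta_0/2}f}_2\lesssim\norm f_2.
\end{equation}
For $l\in\Z$, let $R_l:=\{w\in\Sigma_{\delta_0}:\abs{\Rea w-l}\leq1\}$. Every
point of $\Sigma_{\delta_0/2}$ is the center of a disk of radius $\delta_0/2$
contained in some $R_l$. The mean value property of $w\mapsto T_wf(x)-T_lf(x)$
and the Cauchy--Schwarz inequality give
\[
 G_*^{\delta_0/2}f(x)\lesssim\sup_{l\in\Z}\abs{T_lf(x)}
 +\Bigl(\sum_{l\in\Z}\int_{R_l}\abs{T_wf(x)-T_lf(x)}^2\dd A(w)\Bigr)^{1/2},
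\]
where $\mathrm dA$ is area measure. Proposition~\ref{preal} bounds the first
term in $\ell^2$. For $w\in R_l$, Lemma~\ref{lmult} shows that the multiplier of
$T_w-T_l$ has modulus
\[
 \lesssim\min\bigl(\e^l\sigma(\xi),\,(\e^l\sigma(\xi))^{-1}\bigr).
\]
The sum over $l$ of the squares of these bounds is $\lesssim1$, uniformly in
$\xi$. Plancherel's theorem now gives \eqref{etwo}.

Next, let $u\colon\Z^d\to\R$ and $v\colon\Z^d\to[-\delta,\delta]$ be arbitrary,
and define
\[
 A_\zeta f(x):=T_{u(x)+ip'v(x)\zeta}f(x),\qquad0\leq\Rea\zeta\leq1.
\]
The parameter on the right lies in $\Sigma_{\delta_0/2}$. Thus $A_\zeta f(x)$ is
holomorphic in $\zeta$, and it is bounded by \eqref{etwo}. On the line
$\Rea\zeta=1$, estimate \eqref{etwo} applies with $p_1:=2$ and $N_1\lesssim1$.
On the line $\Rea\zeta=0$ the parameter is real, so Proposition~\ref{preal}
applies with
\[
 p_0:=\frac2{3-p},\qquad N_0:=p_0'=\frac2{p-1}\leq2p'.
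\]
For $\eta:=1/p'$ we have $(1-\eta)/p_0+\eta/2=1/p$ and
$A_\eta f(x)=T_{u(x)+iv(x)}f(x)$. Stein's theorem gives
$\norm{A_\eta f}_p\lesssim p'\norm f_p$, uniformly in $u$ and $v$. It remains to
choose $u$ and $v$ so that $\abs{A_\eta f}\geq\frac12G_*^\delta f$ everywhere.
\end{proof}

\section{Proof of Theorem~\ref{mthm}}\label{sprf}

\subsection{Pointwise domination of the ball averages}\label{sdom}

Fix an integer $n\geq1$. By \eqref{emean} and continuity, we can choose
$\rho\in(0,1)$ with
\[
 d\,m(\rho)=n.
\]
This is the saddle parameter used in \cite{MO90,NW26,JS26}. Put $L:=d\rho$.
From $1\leq n\leq2d\rho\tau$ we get $1\leq(2d+1)\rho$, and so
\begin{equation}\label{eL}
 L\geq\tfrac13,\qquad n\leq2d\tau.
\end{equation}

For $n$ up to a power of $d$, the next estimate is part of the saddle-point
analysis in \cite{HNW26,JS26,Mao26}. We prove it directly for all $n$, by
bounding one expectation from below and from above.

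\begin{lemma}\label{lcount}
We have $\#(\sqrt nB)\gtrsim\rho^{-n}h(\rho)^dL^{-1/2}$.
\end{lemma}

\begin{proof}
Write $m=m(\rho)$. Let $X$ have law $\gamma_\rho$, and let $Y:=\abs X^2-n$, so
that $\E Y=0$. Take $\theta:=(3L)^{-1/2}\leq1$. By Lemma~\ref{larc},
\[
 \abs{\E\,\e^{i\theta Y/\tau}}
 =\frac{\abs{h(\rho\e^{i\theta/\tau})}^d}{h(\rho)^d}\leq\e^{-c/3}.
\]
Since $\abs{1-\E\,\e^{i\theta Y/\tau}}\leq\theta\,\E\abs Y/\tau$, we conclude that
\begin{equation}\label{elow}
 \E\abs Y\gtrsim\tau\sqrt L.
\end{equation}

For the upper bound we use the one-dimensional inequality
\begin{equation}\label{eseg}
 \sum_{\abs j<r}(m-j^2)\rho^{j^2}\lesssim\rho^{r^2}\sum_{\abs j<r}(\tau+j^2),
 \qquad r=1,2,\ldots.
\end{equation}
If $r^2\leq\tau$, then $\rho\leq\e\rho^{r^2}$ by \eqref{erho}. Each term on the
left is then at most $m\leq2\rho\tau\lesssim\rho^{r^2}\tau$, which gives
\eqref{eseg}. If $r^2>\tau$, then $\rho\leq\e^{-1/r^2}$. Since
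$\sum_{j\in\Z}(m-j^2)\rho^{j^2}=0$, the left side of \eqref{eseg} equals
\[
 \sum_{\abs j\geq r}(j^2-m)\rho^{j^2}
 \leq\rho^{r^2}\sum_{\abs j\geq r}j^2\e^{1-j^2/r^2}
 \lesssim\rho^{r^2}r^3\lesssim\rho^{r^2}\sum_{\abs j<r}(1+j^2).
\]
This proves \eqref{eseg}.

Now $\E Y=0$ and $n=dm$ imply
\[
 \tfrac12\,\E\abs Y=\E\bigl[-Y\one_{\{Y\leq0\}}\bigr]
 =h(\rho)^{-d}\sum_{k=1}^d\sum_{y\in\sqrt nB}(m-y_k^2)\rho^{\abs y^2}.
\]
For fixed $k$, split $\sqrt nB$ into segments parallel to $\mathbf e_k$. On such
a segment the other coordinates form a fixed vector $y'$, and $y_k$ runs over
$\abs{y_k}<r$, where $r$ is the least positive integer with
$\abs{y'}^2+r^2\geq n+1$. In particular,
$\rho^{\abs{y'}^2+r^2}\leq\rho^{n+1}$. Applying \eqref{eseg} on every segment,
and then \eqref{eL}, we find
\[
 \E\abs Y\lesssim\frac{\rho^{n+1}}{h(\rho)^d}
 \sum_{y\in\sqrt nB}\bigl(d\tau+\abs y^2\bigr)
 \lesssim\frac{\rho^n}{h(\rho)^d}\,L\tau\,\#(\sqrt nB).
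\]
Comparison with \eqref{elow} proves the lemma.
\end{proof}

\begin{proposition}\label{pdom}
If $0<\delta\leq\delta_0$ and $f\geq0$, then
$M_{\sqrt n}f(x)\lesssim\delta^{-1}G_*^\delta f(x)$ for every $x\in\Z^d$.
\end{proposition}

\begin{proof}
The Fej\'er kernel
\[
 F(s):=\int_{-\delta}^\delta\Bigl(1-\frac{\abs\theta}\delta\Bigr)\e^{is\theta}\dd\theta
 =\delta\Bigl(\frac{\sin(\delta s/2)}{\delta s/2}\Bigr)^2
\]
is nonnegative, and $F\geq\delta/2$ on $[-1,1]$. Put
$\Phi(s):=\int_\R F(u)\e^{-\abs{s-u}}\dd u$. Restricting this integral to
$\abs u\leq1$ gives $\Phi(s)\geq(\delta/\e)\,\e^{-\abs s}$. By Fubini's theorem,
\[
 \Phi(s)=\int_{-\delta}^\delta\kappa(\theta)\e^{is\theta}\dd\theta,\qquad
 \kappa(\theta):=\frac{2(1-\abs\theta/\delta)}{1+\theta^2}\in[0,2].
\]
For integers $k\leq0$, inequality \eqref{erho} gives
$\rho^k\geq\e^{\abs k/\tau}$. Hence, with $z_\theta:=\rho\e^{i\theta/\tau}$,
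\[
 \one_{\{k\leq0\}}\leq\frac\e\delta\,\rho^k\Phi(k/\tau)
 =\frac\e\delta\int_{-\delta}^\delta\kappa(\theta)z_\theta^k\dd\theta,
 \qquad k\in\Z.
\]
Take $k=\abs y^2-n$, multiply by $f(x-y)\geq0$, and sum over $y\in\Z^d$. This
gives
\[
 \sum_{y\in\sqrt nB}f(x-y)\leq\frac\e\delta\int_{-\delta}^\delta
 \kappa(\theta)\,z_\theta^{-n}h(z_\theta)^d\,G_{z_\theta}f(x)\dd\theta.
\]
By \eqref{earc} and Lemma~\ref{larc}, the right side is at most
\[
 \frac{2\e}\delta\,\rho^{-n}h(\rho)^d\,G_*^\delta f(x)\int_\R\e^{-cL\theta^2}\dd\theta
 \lesssim\frac1\delta\,\rho^{-n}h(\rho)^dL^{-1/2}\,G_*^\delta f(x).
\]
Divide by $\#(\sqrt nB)$ and apply Lemma~\ref{lcount}.
\end{proof}

\subsection{Completion of the proof}\label{scom}

\begin{proof}[Proof of Theorem~\ref{mthm}]
Let $1<p\leq2$ and $\delta:=\delta_0/(2p')$. Since $\abs{M_tf}\leq M_t\abs f$,
monotone convergence allows us to assume that $f$ is nonnegative and finitely
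supported. For $t\geq1$ we have $M_t=M_{\sqrt n}$ with
$n=\lfloor t^2\rfloor\geq1$, so Proposition~\ref{pdom} applies. For $t<1$ we have
$M_tf=f=\lim_{w\to-\infty}T_wf\leq G_*^\delta f$. This proves \eqref{eintro},
and Proposition~\ref{pcplx} yields
\[
 \Bigl\lVert\sup_{t\geq0}M_tf\Bigr\rVert_p
 \lesssim\delta^{-1}\norm{G_*^\delta f}_p\lesssim(p')^2\norm f_p.
\]
For $p=\infty$, estimate \eqref{emain} holds with constant $1$. For
$2<p<\infty$, apply the Riesz--Thorin theorem between $\ell^2$ and $\ell^\infty$
to the linear operators $f\mapsto M_{t(x)}f(x)$, with $t\colon\Z^d\to[0,\infty)$
arbitrary. This gives \eqref{emain} with an absolute constant.
\end{proof}

\section*{Declaration of Artificial Intelligence}

This paper, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}

\bibitem{BMS19}
J.~Bourgain, M.~Mirek, E.~M. Stein, and B.~Wr\'obel,
\emph{Dimension-free estimates for discrete Hardy--Littlewood averaging
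operators over the cubes in $\Z^d$},
Amer. J. Math. \textbf{141} (2019), 857--905.

\bibitem{BMS20}
J.~Bourgain, M.~Mirek, E.~M. Stein, and B.~Wr\'obel,
\emph{On discrete Hardy--Littlewood maximal functions over the balls in $\Z^d$:
dimension-free estimates},
in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2256,
Springer, 2020, 127--169.

\bibitem{BMS21}
J.~Bourgain, M.~Mirek, E.~M. Stein, and B.~Wr\'obel,
\emph{On the Hardy--Littlewood maximal functions in high dimensions: continuous
and discrete perspective},
in: Geometric Aspects of Harmonic Analysis, Springer INdAM Ser. 45, 2021,
107--148.

\bibitem{Cow83}
M.~G. Cowling, \emph{Harmonic analysis on semigroups},
Ann. of Math. (2) \textbf{117} (1983), 261--283.

\bibitem{Ess66}
C.-G. Esseen,
\emph{On the Kolmogorov--Rogozin inequality for the concentration function},
Z. Wahrsch. Verw. Gebiete \textbf{5} (1966), 210--216.

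\bibitem{HNW26}
M.~Hormozi, J.~Niksi\'nski, and B.~Wr\'obel,
\emph{Dimension-free estimates for full discrete maximal functions associated
with Euclidean balls and spheres}, preprint (2026), arXiv:2609.10763.

\bibitem{JS26}
K.~Jin and Q.~Su,
\emph{Full-radius dimension-free maximal inequalities for discrete Euclidean
balls}, preprint (2026), arXiv:2609.08433.

\bibitem{Kem97}
A.~W. Kemp, \emph{Characterizations of a discrete normal distribution},
J. Statist. Plann. Inference \textbf{63} (1997), 223--229.

\bibitem{Mao26}
S.-C. Mao,
\emph{Dimension-free estimates for the full discrete Euclidean ball maximal
function}, arXiv preprint (September 2026).

\bibitem{MO90}
J.~E. Mazo and A.~M. Odlyzko,
\emph{Lattice points in high-dimensional spheres},
Monatsh. Math. \textbf{110} (1990), 47--61.

\bibitem{MSW25}
M.~Mirek, T.~Z. Szarek, and B.~Wr\'obel,
\emph{Dimension-free estimates for discrete maximal functions related to
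normalized sampled Gaussians}, preprint (2025), arXiv:2503.11259.

\bibitem{NW26}
J.~Niksi\'nski and B.~Wr\'obel,
\emph{Dimension-free estimates for discrete maximal functions and lattice points
in high-dimensional spheres and balls with small radii},
J. Math. Pures Appl. \textbf{214} (2026), article 103955.

\bibitem{RW10}
W.~P. Reinhardt and P.~L. Walker, \emph{Theta Functions},
in: NIST Handbook of Mathematical Functions, Cambridge University Press, 2010,
Chapter~20.

\bibitem{Rot62}
G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators},
Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

\bibitem{SS26}
D.~Spector and C.~B. Stockdale,
\emph{The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is
$O(\sqrt n\log n)$}, preprint (2026), arXiv:2609.05377.

\bibitem{Ste56}
E.~M. Stein, \emph{Interpolation of linear operators},
Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

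\bibitem{Ste70}
E.~M. Stein,
\emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory},
Ann. of Math. Stud. 63, Princeton University Press, 1970.

\bibitem{Ste82}
E.~M. Stein,
\emph{The development of square functions in the work of A. Zygmund},
Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 359--376.

\bibitem{SS83}
E.~M. Stein and J.-O. Str\"omberg,
\emph{Behavior of maximal functions in $\R^n$ for large $n$},
Ark. Mat. \textbf{21} (1983), 259--269.

\end{thebibliography}
\end{document}
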